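\documentclass{amsart}
\usepackage{amssymb}

\def\ra{\rightarrow}
\def\La{\Lambda}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The first Alexander module of a higher dimensional knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $n\ge3$, every finitely generated $\Z[t,t^{-1}]$--module on which $t-1$ acts invertibly is the first Alexander module of a knotted $n$--sphere in $S^{n+2}$. The new case is that of modules with $\Z$--torsion, which is excluded from Levine's characterisation of knot modules. We deduce that, in these dimensions, the torsion submodules of the Alexander modules are restricted only by duality.
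\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The first homology group of the infinite cyclic cover of a classical knot exterior is a module over $\La=\Z[t,t^{-1}]$, the {\it Alexander module} of the knot. It is finitely generated, and $t-1$ acts on it as an automorphism. A $\La$--module with these two properties is said to be of {\it type K}. In the classical case the module also has no $\Z$--torsion.

An {\it $n$--knot}, by which we mean a smooth oriented $n$--sphere in $S^{n+2}$, has Alexander modules $A_1,\dots,A_n$. These are the homology modules of the infinite cyclic cover of its exterior. Kervaire \cite{K1} showed that each $A_q$ is of type K, and that its $\Z$--torsion submodule $T_q$ is finite. We write $F_q=A_q/T_q$. If $\pi$ is the group of the knot, then $A_1=\pi'/\pi''$.

Levine \cite{L1} determined the duality relations among the $F_q$ and the $T_q$ (for the latter see also Farber \cite{F}), and proved realisation theorems which show that there are no other restrictions. His characterisation has one exception: it does not cover the torsion submodule $T_1$ of the first module. In particular it leaves open the question of which modules can occur as $A_1$.

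For $n\ge3$ this is a question about groups. By a theorem of Kervaire \cite{K1}, the groups of $n$--knots are then precisely the finitely presented groups $\pi$ that are normally generated by one element and have $H_1(\pi)\cong\Z$ and $H_2(\pi)=0$. It is the last condition that causes difficulty. A module of type K without $\Z$--torsion has a square presentation matrix, which can be lifted to a group presentation of deficiency 1, and then $H_2$ vanishes automatically. A module with torsion has no such matrix, and the surplus relators are liable to contribute to $H_2$.

Some modules with torsion have long been known to occur, for example those of twist-spun knots \cite{Z}. Knot groups with abelian commutator subgroup were studied by Hausmann and Kervaire \cite{HK} and by Levine \cite{L2}. These account for the finite modules $T$ of type K such that $t-1$ is also invertible on $T\wedge T$. If the sphere is replaced by a surface of sufficiently large genus in $S^4$, so that $H_2(\pi)$ is no longer required to vanish, then every module of type K occurs, as was shown by Kawauchi \cite{Ka} and by Kulikov \cite{Ku}. For spheres the question appears to have remained open.

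Here we answer it for all $n\ge3$. Recall that a Seifert manifold for a knot is called {\it minimal} if its interior is $\pi_1$--injective in the knot complement.

\begin{theorem}\label{main}
Let $n\ge3$. A $\La$--module $A$ is the first Alexander module of an $n$--knot if and only if it is of type K. The knot can be chosen to be slice and to have a minimal Seifert manifold. If $A$ is finite, it can also be chosen so that the commutator subgroup of its group is finite and nilpotent of class at most $2$.
\end{theorem}

\begin{cor}\label{metab}
Let $n\ge3$. A finitely generated metabelian group is isomorphic to $\pi/\pi''$ for some $n$--knot group $\pi$ if and only if its abelianisation is infinite cyclic.
\end{cor}

The construction also gives control of the other modules. By the {\it list} of a knot we mean the sequence $(F_q,T_q)_{1\le q\le n}$, together with the duality pairing in the middle dimension. An abstract list is {\it admissible} if it satisfies Levine's conditions, which are recalled in section \ref{defs}. To each finite module $T$ of type K we shall attach an explicit finite module $H(T)$, also of type K.

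\begin{theorem}\label{lists}
Let $n\ge3$, let $\mathcal L=(F_q,T_q)$ be an admissible list, and let $A$ be any extension of $F_1$ by the submodule $T_1$. Then there is an $n$--knot with first module $A$ whose list agrees with $\mathcal L$, except possibly in the terms $F_2$ and $F_{n-1}$ (and, when $n=3$, the pairing on $F_2$). The list can be made to agree with $\mathcal L$ in all its terms if $H(T_1)=0$, or if $n\ge4$ and $H(T_1)$ is a quotient of $F_2$.
\end{theorem}

\begin{cor}\label{torsion}
Let $n\ge3$. Finite modules $T_1,\dots,T_{n-1}$ of type K, with a pairing on $T_{n/2}$ if $n$ is even, arise from an $n$--knot if and only if they satisfy Levine's duality conditions.
\end{cor}

Two limitations should be noted. We do not treat the case $n=2$, in which Theorem \ref{main} is false. Nor do we claim that the proviso about $F_2$ can be removed from Theorem \ref{lists}.

Section \ref{defs} contains the facts that we need about modules of type K, and the statement of Levine's theorem. The main step is in section \ref{finite}, where a finite module is realised by a central extension that kills only part of its Schur multiplier. In section \ref{group} we enlarge this group so as to realise an arbitrary module, and show that the result is an HNN extension of a virtually free group. In section \ref{knot} we pass from the group to a knot with prescribed second module, and in section \ref{proofs} we deduce the results stated above. Section \ref{more} contains an example, and some comments on what remains to be done.

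\section{Modules of type K}\label{defs}

The two lemmas in this section are well known \cite{K1,L1}, but we include proofs as we need the second in a particular form. The use of the operator $(1-t)^{-1}$ goes back to Trotter \cite{T}.

We shall use the following observation twice. Suppose that $D$ is a square matrix over $\La$ whose determinant takes the value $1$ at $t=1$. Then $D$ is injective, and remains so modulo every prime $p$. Hence its cokernel has no $\Z$--torsion.

\begin{lemma}\label{basic}
Let $A$ be a module of type K, with $\Z$--torsion submodule $T$. Then:
\begin{enumerate}
\item $A$ is annihilated by a polynomial $g(t)$ with $g(1)=1$;
\item $T$ is finite, and $T$ and $A/T$ are of type K;
\item $A$ is a quotient of a $\Z$--torsion-free module of type K.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A=(t-1)A$, the first statement is Nakayama's Lemma. The ring $\La$ is noetherian, so $T$ is finitely generated, and hence is annihilated by a positive integer as well as by $g$. Now $\La/(p,g)$ is finite for every prime $p$, so $T$ is finite. As $t-1$ is injective on $T$, it is bijective on $T$, and therefore also on $A/T$. Finally, $A$ is a quotient of $(\La/(g))^k$ for some $k$. This module is of type K, and has no $\Z$--torsion by the observation above.
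\end{proof}

\begin{lemma}\label{square}
Let $F$ be a $\Z$--torsion-free module of type K. Then there is an $m\times m$ integer matrix $P=(p_{ij})$, for some $m\ge0$, such that $P$ and $P-I$ are nonsingular and $F$ has a presentation with generators $y_1,\dots,y_m$ and relations
$$y_i=(1-t)\sum_j p_{ij}y_j\qquad(1\le i\le m).$$
The presentation matrix $I-(1-t)P$ is injective, so $F$ has projective dimension at most $1$.
\end{lemma}

\begin{proof}
Let $z$ denote the automorphism $(1-t)^{-1}$ of $F$. Write the polynomial of Lemma \ref{basic} as $g=1+a_1(1-t)+\dots+a_d(1-t)^d$. Then $z^d+a_1z^{d-1}+\dots+a_d=0$ on $F$. Hence the $\Z[z]$--submodule $L$ spanned by a finite set of $\La$--generators of $F$ is a free abelian group of finite rank. Choose a basis $y_1,\dots,y_m$ for $L$, and define $P$ by $zy_i=\sum_jp_{ij}y_j$. The maps $z$ and $z-1=tz$ are injective, so $P$ and $P-I$ are nonsingular.

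The $y_i$ satisfy the stated relations, so the module $F^*$ with this presentation maps onto $F$. The determinant of $(I-P)+tP$ has degree $m$ and nonzero constant term, so $F^*\otimes\Q$ has dimension $m$ over $\Q$. Since $F$ contains $L$, the kernel of $F^*\ra F$ consists of $\Z$--torsion elements. But the determinant takes the value $1$ at $t=1$, so the matrix is injective and $F^*$ has no $\Z$--torsion. Hence $F^*\cong F$.
\end{proof}

For a $\Z$--torsion-free module $F$ of type K, let $F^\vee$ denote $\Ext^1_\La(F,\La)$, with the action of $t$ replaced by that of $t^{-1}$. For a finite module $T$, let $T^\vee=\Hom_\Z(T,\Q/\Z)$, with $(tf)(x)=f(t^{-1}x)$. A list $(F_q,T_q)_{1\le q\le n}$ is {\it admissible} if:
\begin{enumerate}
\item the $F_q$ are $\Z$--torsion-free modules of type K, and the $T_q$ are finite modules of type K;
\item $F_{n+1-q}\cong F_q^\vee$ for $1\le q\le n$, $T_{n-q}\cong T_q^\vee$ for $1\le q\le n-1$, and $T_n=0$;
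\item when $n=2q-1$, the module $F_q$ is equipped with a nonsingular $(-1)^{q+1}$--hermitian pairing into $\Q(t)/\La$, whose associated signature is divisible by $16$ if $n=3$;
\item when $n=2q$, the module $T_q$ is equipped with a nonsingular $(-1)^{q+1}$--symmetric pairing into $\Q/\Z$, for which $t$ is an isometry.
\end{enumerate}

\begin{theorem}[Levine \cite{L1}]\label{levine}
Let $n\ge3$. The list of an $n$--knot is admissible. Conversely, every admissible list with $T_1=0$ is the list of an $n$--knot.
\end{theorem}

We need the converse only for lists with $F_1=T_1=0$, and do not need it at all for Theorem \ref{main}. Recall also that the modules and pairings of a connected sum of knots are the direct sums of those of the summands.

\section{Finite modules and central extensions}\label{finite}

If $\phi$ is an automorphism of a group $G$, we regard each $H_q(G)$ as a $\La$--module with $t$ acting as $\phi_*$. For a finite module $T$ of type K, the obvious candidate for a knot group is $T\rtimes\Z$. By the Wang sequence, its second homology is the cokernel of $t-1$ on $H_2(T)=T\wedge T$, and this is often nonzero.

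Since $H_2(T)$ is finite, Fitting's Lemma gives a decomposition of $\La$--modules
$$H_2(T)=U\oplus V,$$
where $t-1$ is nilpotent on $U$ and bijective on $V$. We shall kill $U$ by a central extension, in the manner of Schur. The point is that the new homology created by doing so comes from $T\otimes U$, on which $t-1$ is invertible.

\begin{theorem}\label{central}
Let $T$ be a finite module of type K, and let $U,V$ be as above. Then there is a central extension $1\ra U\ra G\ra T\ra1$, and an automorphism $\phi$ of $G$, such that:
\begin{enumerate}
\item $H_1(G)\cong T$ as $\La$--modules;
\item there is an exact sequence of $\La$--modules
$$T\otimes_\Z U\ra H_2(G)\ra V\ra0,$$
in which $t$ acts diagonally on the tensor product;
\item $H_2(G)$ is a finite module of type K.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $U$ as a trivial module for the group $T$, and consider the universal coefficient sequence
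$$0\ra\Ext_\Z(T,U)\ra H^2(T;U)\ra\Hom_\Z(H_2(T),U)\ra0.$$
It carries two commuting automorphisms: $\alpha$, induced by the action of $t$ on $U$, and $\beta$, induced by the action of $t$ on $T$. The functor $\Ext_\Z$ is additive in each variable, so on $\Ext_\Z(T,U)$ the map $\alpha-1$ is nilpotent, while $\beta-1$ is bijective. Hence $\alpha-\beta$ is bijective on $\Ext_\Z(T,U)$.

The projection $\rho\colon H_2(T)\ra U$ is $\La$--linear, in other words $(\alpha-\beta)\rho=0$. Let $c_0\in H^2(T;U)$ be any lift of $\rho$. Then $(\alpha-\beta)c_0$ lies in $\Ext_\Z(T,U)$, so is equal to $(\alpha-\beta)e$ for some $e\in\Ext_\Z(T,U)$. Thus $c=c_0-e$ is a lift of $\rho$ with $\alpha c=\beta c$. Let $G$ be the central extension with class $c$. The equation $\alpha c=\beta c$ says precisely that there is an automorphism $\phi$ of $G$ inducing $t$ on both $U$ and $T$ (see \cite{B}, Chapter IV).

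Ganea's exact sequence \cite{G} for a central extension reads
$$H_1(G)\otimes_\Z U\ra H_2(G)\ra H_2(T)\ra U\ra H_1(G)\ra T\ra0.$$
It is natural, so its maps are $\La$--linear. The map $H_2(T)\ra U$ is, up to sign, the image of $c$ in $\Hom_\Z(H_2(T),U)$, namely $\rho$. This is surjective with kernel $V$, and the first two statements follow.

On $T\otimes_\Z U$ we have
$$t\otimes t-1=(t-1)\otimes1+t\otimes(t-1).$$
The first summand is bijective, the second is nilpotent, and they commute. Hence $t-1$ is bijective on $T\otimes_\Z U$. It is also bijective on $V$, so by (2) it is surjective on the finite module $H_2(G)$. This proves (3).
\end{proof}

Let us define a {\it model} for $T$ to be a pair $(G,\phi)$, where $G$ is a free product of finitely many finite nilpotent groups and $\phi$ is an automorphism preserving each factor, such that $H_1(G)\cong T$ and $H_2(G)$ is of type K. Theorem \ref{central} provides a model with a single factor, of class at most $2$.

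We can also write $T$ as a direct sum of indecomposable modules, apply Theorem \ref{central} to each summand, and take the free product of the results. The homology of a free product in positive degrees is the direct sum of that of the factors, so this too is a model. Fix one such model for each $T$, and define $H(T)=H_2(G)$.

\begin{remark}
If a module is cyclic as an abelian group, then $U=V=0$ in Theorem \ref{central}. Hence $H(T)=0$ whenever the indecomposable summands of $T$ are cyclic groups.
\end{remark}

\begin{lemma}\label{weight}
If $(G,\phi)$ is a model for $T$, then
$$\Pi=\<G,t~|~tgt^{-1}=\phi(g),~g\in G\>$$
is finitely presented and is the normal closure of $t$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $G_i$ be one of the free factors of $G$. Its image in $\Pi/\<\<t\>\>$ is nilpotent, and has abelianisation a quotient of $H_1(G_i)/(t-1)H_1(G_i)$. This is zero, since $H_1(G_i)$ is a direct summand of $T$. A nilpotent group with trivial abelianisation is trivial, so $\Pi/\<\<t\>\>=1$.
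\end{proof}

\section{Construction of the group}\label{group}

Throughout this section $A$ is a module of type K, with $\Z$--torsion submodule $T$ and quotient $F=A/T$. We fix a model $(G,\phi)$ for $T$, and a presentation of $F$ as in Lemma \ref{square}. When $T=0$, the construction that follows is essentially that of Kervaire and Levine.

Choose a lift $a_i\in A$ of each generator $y_i$ of $F$. Then the elements
$$\tau_i=a_i-(1-t)\sum_jp_{ij}a_j$$
belong to $T$. Choose $g_i\in G$ with image $\tau_i$ in $H_1(G)=T$. Now treat $y_1,\dots,y_m$ as the basis of a free group $\Phi$, put $u_i=y_1^{p_{i1}}\cdots y_m^{p_{im}}$, and define
$$\pi=\<~\Pi,\,y_1,\dots,y_m~|~y_i=g_iu_i\,tu_i^{-1}t^{-1},~1\le i\le m~\>,$$
where $\Pi$ is the group of Lemma \ref{weight}.

\begin{lemma}\label{homology}
The group $\pi$ is finitely presented, is the normal closure of $t$, and has infinite cyclic abelianisation. Moreover $\pi'/\pi''\cong A$, and $H_2(\pi')$ is a quotient of the $\La$--module $H_2(G)$.
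\end{lemma}

\begin{proof}
Putting $t=1$ kills $\Pi$, by Lemma \ref{weight}, and the $i$th relation then becomes $y_i=1$. So $\pi$ is the normal closure of $t$. There is an epimorphism $\pi\ra\Z$ sending $t$ to $1$, and sending $G$ and the $y_i$ to $0$. It must be the abelianisation, so its kernel is $\pi'$.

Let $Z_0$ be a $K(\Pi,1)$--complex, and form $Z$ from $Z_0$ by attaching a 1--cell for each $y_i$ and a 2--cell for each of the $m$ relations. Then $\pi_1(Z)=\pi$. Let $\bar Z$ be the infinite cyclic cover of $Z$. The preimage $\bar Z_0$ of $Z_0$ is a $K(G,1)$--complex. The cellular chain complex of $(\bar Z,\bar Z_0)$ consists of two copies of $\La^m$, in degrees $2$ and $1$, and its boundary map is, up to sign, the injective matrix $I-(1-t)P$. Hence $H_q(\bar Z,\bar Z_0)=0$ for $q\ge2$. It follows that $H_2(\bar Z)\cong H_2(G)$, and that there is an exact sequence
$$0\ra T\ra H_1(\bar Z)\ra F\ra0.$$
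By Hopf's theorem, $H_2(\pi')$ is a quotient of $H_2(\bar Z)$.

Finally, $H_1(\bar Z)=\pi'/\pi''$ is obtained from $T\oplus\La y_1\oplus\dots\oplus\La y_m$ by imposing the relations $y_i=\tau_i+(1-t)\sum_jp_{ij}y_j$. So there is a homomorphism $H_1(\bar Z)\ra A$ that is the identity on $T$ and sends $y_i$ to $a_i$. It induces the identity on $F$, and is therefore an isomorphism.
\end{proof}

To see that $\pi$ is an HNN extension, we need to know that certain subgroups of $G*\Phi$ are free products.

\begin{lemma}\label{free}
Let $w_1,\dots,w_m\in G*\Phi$, and suppose that the matrix of exponent sums of the $y_j$ in the $w_i$ is nonsingular. Then the subgroup $S=\<G,w_1,\dots,w_m\>$ is the free product of $G$ and a free group with basis $w_1,\dots,w_m$.
\end{lemma}

\begin{proof}
By the Kurosh subgroup theorem, $S=G*S_1$ for some subgroup $S_1$. Now $S_1$ is isomorphic to the quotient of $S$ by the normal closure of $G$ in $S$, so it can be generated by $m$ elements, and it maps onto the image of $S$ in $\Phi$. This image is free, is generated by $m$ elements, and maps onto a subgroup of rank $m$ in $H_1(\Phi)$. So it is free of rank $m$. As free groups of finite rank are hopfian, $S_1$ is also free of rank $m$.

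Thus $S\cong G*\Phi$, which is finitely generated and virtually free, hence residually finite, and hence hopfian. The epimorphism $G*\Phi\ra S$ that fixes $G$ and sends $y_i$ to $w_i$ is therefore an isomorphism.
\end{proof}

\begin{cor}\label{hnn}
The group $\pi$ is an HNN extension of the finitely presented group $G*\Phi$, with stable letter $t$.
\end{cor}

\begin{proof}
Put $v_i=y_i^{-1}g_iu_i$. The relations of $\pi$ involving $t$ can be written
$$tgt^{-1}=\phi(g)\quad(g\in G),\qquad tu_it^{-1}=v_i\quad(1\le i\le m).$$
The exponent sum matrices of the $u_i$ and of the $v_i$ are $P$ and $P-I$ respectively, and both are nonsingular. By Lemma \ref{free}, the assignments $g\mapsto\phi(g)$, $u_i\mapsto v_i$ define an isomorphism between two subgroups of $G*\Phi$.
\end{proof}

\section{Construction of the knot}\label{knot}

At this point Kervaire's theorem would already give a knot with group $\pi$. We go through a version of his construction \cite{K1,K2} in order to keep track of the higher modules. In this section we assume only the following:
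\begin{itemize}
\item $\pi$ is a finitely presented group with infinite cyclic abelianisation, and is the normal closure of an element $t$;
\item $B$ is a $\Z$--torsion-free module of type K, and $\beta\colon B\ra H_2(\pi')$ is an epimorphism of $\La$--modules.
\end{itemize}
The module $\pi'/\pi''$ is then finitely generated, and $t-1$ is surjective on it. As $\La$ is noetherian, $t-1$ is bijective, so the module is of type K. For any connected space $X$ with fundamental group $\pi$, we write $\bar X$ for its infinite cyclic cover.

\begin{lemma}\label{complex}
There is a finite connected complex $X$ of dimension at most $3$, with $\pi_1(X)\cong\pi$, such that $H_2(\bar X)\cong B$ and $H_3(\bar X)=0$. It has the integral homology of a circle.
\end{lemma}

\begin{proof}
Let $Y_0$ be the 2--complex of a finite presentation of $\pi$. The module $H_2(\bar Y_0)$ is the kernel of a map between finitely generated free $\La$--modules. Since $\La$ is noetherian of global dimension $2$, it is finitely generated and projective. Hence the Hopf epimorphism $H_2(\bar Y_0)\ra H_2(\pi')$ lifts through $\beta$ to a map $\theta_0\colon H_2(\bar Y_0)\ra B$.

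Let $Y$ be the wedge of $Y_0$ with $k$ 2--spheres, so that $H_2(\bar Y)=H_2(\bar Y_0)\oplus\La^k$. For $k$ large enough we can extend $\theta_0$ to $\theta\colon H_2(\bar Y)\ra B$ by mapping $\La^k$ onto $\ker\beta$. Then $\theta$ is surjective, and $\beta\theta$ is the Hopf epimorphism for $\bar Y$. The kernel of the Hopf epimorphism is the image of $\pi_2(\bar Y)=\pi_2(Y)$, so every element of $\ker\theta$ is spherical.

By Lemma \ref{square}, $B$ has projective dimension at most $1$, so $\ker\theta$ is finitely generated and projective. Finitely generated projective $\La$--modules are stably free \cite{BHS}. Hence, after adding further 2--spheres to $Y$ and letting $\theta$ vanish on them, we may assume that $\ker\theta$ is free. Form $X$ by attaching 3--cells to $Y$ along spheres that represent a basis of $\ker\theta$. Then $H_2(\bar X)\cong B$ and $H_3(\bar X)=0$.

Since $t-1$ is bijective on $H_q(\bar X)$ for all $q>0$, the last statement follows from the Wang sequence.
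\end{proof}

\begin{theorem}\label{realise}
For each $n\ge3$ there is a slice $n$--knot with group $\pi$ and meridian $t$, such that:
\begin{enumerate}
\item $A_1\cong\pi'/\pi''$;
\item if $n\ge4$, then $A_2\cong B$, and $A_q=0$ for $3\le q\le n-2$;
\item if $n=3$ and $B=0$, then $F_2=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=n+3\ge6$. We first build an orientable $N$--manifold $W$, homotopy equivalent to the complex $X$ of Lemma \ref{complex}, with one $q$--handle for each $q$--cell.

Begin with a boundary connected sum of copies of $S^1\times D^{N-1}$, one for each generator. Represent the attaching maps of the 2--cells by disjoint embedded circles in the boundary. Attach 2--handles along these, choosing the framings so that the resulting manifold $W_2$ is parallelisable. This is possible because $\pi_1SO(N-2)\ra\pi_1SO(N)$ is onto.

The manifold $W_2$ is obtained from a collar of its boundary by adding handles of index at least $N-2\ge4$. So the attaching maps of the 3--cells can be homotoped into $\d W_2$. As $\d W_2$ has dimension at least $5$, we may take them to be disjoint embeddings. Their normal bundles are stably trivial and of rank $N-3\ge3$, so they are trivial. Attaching 3--handles along these spheres gives $W$.

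Let $M=\d W$. Since $W$ is obtained from a collar of $M$ by adding handles of index at least $n\ge3$, we have $\pi_1(M)\cong\pi$, and
$$H_q(\bar M)\cong H_q(\bar W)\cong H_q(\bar X)\qquad(q\le n-2).$$

Now attach a 2--handle $D^2\times D^{n+1}$ to $W$ along an embedded circle in $M$ representing $t$, and call the result $\Delta$. As $t$ normally generates $\pi$, and $W$ is a homology circle, $\Delta$ is simply connected and acyclic. Its handles have index at most $3$, so $\d\Delta$ is also simply connected. By the $h$--cobordism theorem \cite{M}, $\Delta$ is diffeomorphic to $D^{n+3}$.

Let $K\subset\d\Delta=S^{n+2}$ be the belt sphere $\{0\}\times S^n$ of the last handle. It bounds the cocore of that handle, so is slice. Its exterior $E$ is obtained from $M$ by removing an open tubular neighbourhood of the attaching circle. Hence $\pi_1(E)\cong\pi$, and $t$ is a meridian, positive for a suitable orientation of $K$. By excision,
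$$H_q(\bar M,\bar E)\cong H_q({\mathbb R}\times D^{n+1},{\mathbb R}\times S^n),$$
which vanishes unless $q=n+1$. So $A_q=H_q(\bar E)\cong H_q(\bar M)$ for $q\le n-1$. This proves (1) and (2).

Suppose finally that $n=3$ and $B=0$, and put $R=\Q[t,t^{-1}]$. Then $H_2(W;R)=H_3(W;R)=0$, so $H^3(W;R)=0$ by the universal coefficient theorem for the principal ideal domain $R$. By Poincar\'e duality in the 6--manifold $W$, we have $H_3(W,M;R)=0$. The exact sequence of the pair now gives $A_2\otimes\Q=H_2(M;R)=0$, which is (3).
\end{proof}

\section{Completion of the proof}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary, by \cite{K1}. Conversely, let $A$ be of type K. Take for $(G,\phi)$ the model of its torsion submodule given by Theorem \ref{central}, and let $\pi$ be the group constructed in section \ref{group}. By Lemma \ref{homology}, $\pi'/\pi''\cong A$, and $H_2(\pi')$ is a quotient of $H_2(G)$, which is of type K. By Lemma \ref{basic}(3), there is a $\Z$--torsion-free module $B$ of type K that maps onto $H_2(\pi')$. Theorem \ref{realise} then gives a slice $n$--knot with group $\pi$ and first module $A$.

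Silver \cite{S} has shown that, for $n\ge3$, an $n$--knot has a minimal Seifert manifold if and only if its group is an HNN extension of a finitely presented group. Our knot therefore has one, by Corollary \ref{hnn}. If $A$ is finite then $m=0$, so $\pi=\Pi$, and $\pi'=G$ is finite and nilpotent of class at most $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metab}]
Necessity is clear. If $Q$ is a finitely generated metabelian group with $Q/Q'\cong\Z$, then $Q=Q'\rtimes\Z$, and $Q'$ is a finitely generated $\La$--module on which $t-1$ is surjective. So $Q'$ is of type K, and we can apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lists}]
The module $A$ is of type K, and its $\Z$--torsion submodule is $T_1$. Construct $\pi$ as in section \ref{group}, this time from the model used to define $H(T_1)$. Then $\pi'/\pi''\cong A$, and $H_2(\pi')$ is a quotient of $H(T_1)$.

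Suppose first that $n\ge4$. If $F_2$ maps onto $H(T_1)$, put $B=F_2$. Otherwise, let $B$ be any $\Z$--torsion-free module of type K that maps onto $H(T_1)$. Let $K_0$ be the knot given by Theorem \ref{realise}. Its first module is $A$, its second is $B$, and those in degrees $3,\dots,n-2$ vanish. By duality (Theorem \ref{levine}), its list has the same terms $F_1,T_1,T_{n-1},F_n$ as $\mathcal L$, has $B$ and $B^\vee$ in the positions $F_2$ and $F_{n-1}$, and is zero elsewhere. In particular, the module that carries its middle dimensional pairing is zero.

Let $\mathcal L'$ be obtained from $\mathcal L$ by replacing the six terms $F_1$, $T_1$, $F_2$, $F_{n-1}$, $T_{n-1}$, $F_n$ by zero. Then $\mathcal L'$ is admissible, so by Theorem \ref{levine} it is the list of a knot $K_1$, whose first module is zero. The connected sum $K_0\#K_1$ has first module $A$, and its list is $\mathcal L$ with $F_2$ and $F_{n-1}$ replaced by $B$ and $B^\vee$. This is $\mathcal L$ itself when $B=F_2$.

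Now suppose that $n=3$. For any choice of $B$, the knot $K_0$ has first module $A$, so by duality it has the required terms $F_1,T_1,T_2,F_3$. If $H(T_1)=0$ we can take $B=0$, and then the remaining term $F_2$ of its list is zero, by Theorem \ref{realise}(3). In this case we form the connected sum with a knot that realises the given $F_2$ and its pairing, and whose other terms are zero. Such a knot exists by Theorem \ref{levine}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
Necessity is part of Theorem \ref{levine}. For sufficiency, complete the given modules to an admissible list by taking $T_n$ and all the $F_q$ to be zero, and apply Theorem \ref{lists}.
\end{proof}

\section{Further remarks}\label{more}

A small example shows how the construction works. Let $T=\La/(3,(t+1)^2)$, an indecomposable module of order $9$. Then $T\wedge T\cong\Z/3$, with $t$ acting trivially, so $T\rtimes\Z$ is not a knot group. Here $U=\Z/3$ and $V=0$. The group $G$ is nonabelian of order $27$, and $H(T)$ is a quotient of $T\otimes U\cong T$. Since $t^2-t+1\equiv(t+1)^2$ modulo $3$, the Alexander module $\La/(t^2-t+1)$ of the trefoil maps onto $H(T)$. So for each $n\ge4$ there is an $n$--knot whose first module is $T$ and whose second is that of the trefoil.

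\bigskip
The second module enters into Theorem \ref{lists} because, for any knot, $A_2$ maps onto $H_2(\pi')$. When $A_2$ has no $\Z$--torsion, this is the only connection between the modules beyond duality.

\begin{theorem}\label{criterion}
Let $n\ge4$, let $\mathcal L$ be an admissible list with $T_2=0$, and let $A$ be an extension of $F_1$ by $T_1$. There is an $n$--knot with list $\mathcal L$ and first module $A$ if and only if there is a finitely presented group $\pi$, with infinite cyclic abelianisation and normally generated by an element $t$, such that $\pi'/\pi''\cong A$ and $H_2(\pi')$ is a quotient of $F_2$.
\end{theorem}

\begin{proof}
Given the knot, take $\pi$ to be its group and $t$ a meridian. Then $F_2=A_2$ maps onto $H_2(\pi')$, by Hopf's theorem. Given the group, repeat the proof of Theorem \ref{lists} with this $\pi$ and with $B=F_2$.
\end{proof}

To decide exactly which lists of this kind occur, one would therefore have to know how small $H_2(\pi')$ can be made for a given $A$. We have shown that it can always be made finite, and a quotient of a module that depends only on the torsion of $A$.

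\bigskip
When $n=2$, the module $T_1$ is itself in the middle dimension, and carries the nonsingular symmetric pairing of Farber \cite{F} and Levine \cite{L1}. So $\La/(5,t-2)$, which is not isomorphic to its dual, is not the first module of a 2--knot. The step of our argument that fails is the attachment of the 3--handles in Theorem \ref{realise}, since 2--spheres cannot in general be embedded disjointly in a 4--manifold. For a 2--knot $A_2\cong F_1^\vee$, so the part played above by $F_2$ would have to be played by $F_1$. The analogue of Corollary \ref{torsion} is thus the following.

\begin{question}
Let $T$ be a finite module of type K, with a nonsingular symmetric pairing into $\Q/\Z$ for which $t$ is an isometry. Is there a 2--knot, with first module possibly infinite, whose torsion module $T_1$ is isometric to $T$?
\end{question}

\end{document}
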